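\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{Convex layers of evenly distributed point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{convex layers} of a finite point set are obtained by deleting the vertices of its convex hull, again and again, until nothing is left. How many layers can there be if $n$ points lie in the unit ball of $\R^d$ at mutual distances $\Omega(n^{-1/d})$? In the plane, the answer is $\Theta(n^{3/4})$. For $d\ge 3$, Ambrus, Nielsen, and Wilson proved an upper bound of $O(n^{2/d})$, and constructed sets with $\Omega(n^{2/d-1/(d2^{d-1})})$ layers.

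We close this gap: their construction is optimal, up to a constant factor, in every dimension. More generally, for all $n$ and $\Delta$, we find the order of magnitude of the maximum number of layers of $n$ points whose largest distance is at most $\Delta$ times the smallest one. The proof is a volume count in the outer parallel body, an idea taken from the work of Kupavskii and Pach on plank coverings.
\end{abstract}

\section{Introduction}

Given a finite set $X\subset\R^d$, let $X^{(0)}=X$, and let $X^{(t+1)}$ be obtained from $X^{(t)}$ by deleting the vertices of its convex hull. The nonempty sets $X^{(t)}\setminus X^{(t+1)}$ are the \emph{convex layers} of $X$, and their number $L(X)$ is the \emph{layer number} of $X$.

In 1976, Barnett~\cite{Bar76} proposed convex layers as a way of ordering multivariate data, and Chazelle~\cite{Cha85} showed how to compute them in the plane in optimal time. Dalal~\cite{Dal04} proved that $n$ random points in a $d$-dimensional ball have $\Theta(n^{2/(d+1)})$ layers in expectation; the limit shape of these layers was found by Calder and Smart~\cite{CaS20}. A cubic grid with $n$ points also has $\Theta(n^{2/(d+1)})$ layers. This was established by Har-Peled and Lidick\'y~\cite{HaL13} for $d=2$, and recently by Yan~\cite{Yan26} for all $d$; see also~\cite{DiV23}.
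\medskip

An arbitrary set of $n$ points may have $\Omega(n)$ layers, as nested simplices show. It is natural to ask what happens if the points are not allowed to cluster. Call a family of finite subsets of the unit ball \emph{evenly distributed} if there is a $\gamma>0$ such that, in every $n$-element member of the family, any two points are at distance at least $\gamma n^{-1/d}$. Such sets are often called \emph{dense}, and several classical extremal questions have been studied for them; see, e.g., \cite{Val92, Eri05}.

\begin{prob}[\cite{CJK20, ANW21}]\label{prob1}
What is the largest possible order of magnitude of $L(X)$, as a function of $n=|X|$, for an evenly distributed family in $\R^d$?
\end{prob}

Choi, Joo, and Kim~\cite{CJK20}, working with a closely related notion of even distribution, showed that in the plane the answer is $n^{3/4}$. For $d\ge3$, they obtained the upper bound $O(n^{(d+1)/(2d)})$. Ambrus, Nielsen, and Wilson~\cite{ANW21} improved this for $d\ge4$, and found a recursive construction in every dimension. Their results place the answer between
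\begin{equation}\label{eqknown}
n^{\frac2d-\frac1{d2^{d-1}}}\qquad\text{and}\qquad n^{\frac2d}.
\end{equation}
To our knowledge, neither exponent has been improved for any $d\ge3$. In $3$-space, they are $7/12$ and $2/3$.

We shall treat the number of points and the ratio of the extreme distances, known as the \emph{spread}, as independent parameters.

\begin{defi}
For $\Delta\ge1$, a finite set is a \emph{$\Delta$-set} if the distance between any two of its points lies between $1$ and $\Delta$. For a real number $n\ge 1$, let $L_d(n,\Delta)$ be the maximum layer number of a $\Delta$-set of at most $n$ points in $\R^d$.
\end{defi}

\begin{thm}\label{thm1}
For every $d$, there are constants $c_d,C_d>0$ with the following property. If $r\in\{1,\ldots,d\}$, $\Delta\ge1$, and $\Delta^{r-1}\le n\le\Delta^r$, then
$$c_d\,\Delta^2\Big(\frac{n}{\Delta^{r+1}}\Big)^{1/2^{r-1}}\le L_d(n,\Delta)\le C_d\,\Delta^2\Big(\frac{n}{\Delta^{r+1}}\Big)^{1/2^{r-1}}.$$
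\end{thm}

For $r=1,2,3$, the order of magnitude is $n$, $\sqrt{n\Delta}$, and $n^{1/4}\Delta$, respectively, in every dimension $d\ge r$.

By packing balls of radius $1/2$, we see that a $\Delta$-set in $\R^d$ has at most $(2\Delta+1)^d\le(3\Delta)^d$ points. It is also a $3\Delta$-set. Hence, the case $r=d$ of the theorem takes care of all larger values of $n$. After rescaling, an evenly distributed set of $n$ points becomes an $O(n^{1/d})$-set, so we obtain the solution of Problem~\ref{prob1}.

\begin{cor}\label{cor1}
The maximum layer number of a $\Delta$-set in $\R^d$ is $\Theta(\Delta^{2-1/2^{d-1}})$. In particular, in every evenly distributed family in $\R^d$, we have
$$L(X)=O\Big(|X|^{\frac2d-\frac1{d2^{d-1}}}\Big),$$
which matches the lower bound in~\eqref{eqknown}.
\end{cor}

The idea behind the upper bound comes from a paper of Kupavskii and Pach~\cite{KuP25} on coverings by planks. To measure how fast a convex body shrinks under successive cuts, they look at the volume of its \emph{outer parallel body}, rather than at its own volume. Roughly speaking, they show that a cut either makes progress along a fixed line, or is long and flat, in which case it takes much volume from the parallel body. We charge to each point of $X$ a piece of the parallel body, built from its normal cone at the moment of its deletion. The two cases of~\cite{KuP25} turn into as many as $d$ cases, according to the number of directions in which this cone is thin. Minkowski sums also play a role in Yan's proof for the grid~\cite{Yan26}, and replacing the local pieces of a convex body by ellipsoids is a familiar device from the theory of cap coverings~\cite{BaL88}.

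Section~\ref{sec2} contains the lower bound and Section~\ref{sec3} the upper bound; Section~\ref{sec4} collects some extensions. From now on, all implied constants depend only on $d$.

\section{Proof of Theorem~\ref{thm1} -- Lower bound}\label{sec2}

We follow the recursive scheme of Ambrus, Nielsen, and Wilson~\cite{ANW21}. The points will be arranged in concentric shells. To cover the whole range of $n$, we leave the number of shells free. We need a well-known monotonicity property; see, e.g., \cite{CJK20}.

\begin{prop}\label{prop1}
If $Y\subset X$, then $Y^{(t)}\subset X^{(t)}$ for every $t$. In particular, $L(Y)\le L(X)$.
\end{prop}

\begin{proof}
Suppose that $Y^{(t)}\subset X^{(t)}$. A point of $Y^{(t+1)}$ is a convex combination of other points of $Y^{(t)}$, so it is not a vertex of $\conv X^{(t)}$. Thus, it belongs to $X^{(t+1)}$.
\end{proof}

\begin{lem}\label{lem1}
Let $2\le r\le d$ and $\Delta\ge64$. Let $s$ be an integer with $1\le s\le\Delta/16$, and put $w=\Delta/(32\sqrt s)\ge1$. For every nonempty $w$-set $Y\subset\R^{r-1}$, there is a $\Delta$-set $X\subset\R^r$ such that
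$$|X|\le Cs\Delta^{r-1}\qquad\text{and}\qquad L(X)\ge s\,L(Y),$$
where $C\ge16$ depends only on $d$.
\end{lem}

Let us first deduce the lower bound. We claim that, for every $r\le d$ and $\Delta\ge1$, there is a $\Delta$-set in $\R^r$ with $\Omega(\Delta^{2-1/2^{r-1}})$ layers. For $r=1$, take the integers in $[0,\Delta]$. For $\Delta<64$, take a single point. Otherwise, by induction on $r$, we can apply Lemma~\ref{lem1} to a set $Y$ with $\Omega(w^{2-1/2^{r-2}})$ layers. For every admissible $s$, this gives
\begin{equation}\label{eqlower}
L(X)=\Omega\Big(s\Big(\frac{\Delta}{\sqrt s}\Big)^{2-1/2^{r-2}}\Big)=\Omega\Big(\Delta^2\Big(\frac{s}{\Delta^2}\Big)^{1/2^{r-1}}\Big).
\end{equation}
The choice $s=\lfloor\Delta/16\rfloor$ proves the claim.
\smallskip

Now let $\Delta^{r-1}\le n\le\Delta^r$. If $r=1$, then $\lfloor n\rfloor$ consecutive integers will do. We may therefore assume that $r\ge2$ and, as before, that $\Delta\ge64$.

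If $n\ge C\Delta^{r-1}$, take $s=\lfloor n/(C\Delta^{r-1})\rfloor$. Then $1\le s\le\Delta/16$ and $|X|\le n$, and \eqref{eqlower} is the required estimate. If $n<C\Delta^{r-1}$, we only need $\Omega(\Delta^{2-1/2^{r-2}})$ layers. By the claim, some $(\Delta/3)$-set in $\R^{r-1}$ has this many, and its size is at most $\Delta^{r-1}\le n$. In all cases, we regard the resulting set as a subset of $\R^d$.

\begin{proof}[Proof of Lemma~\ref{lem1}]
Put $\theta=1/(2\sqrt s)$, and let $U$ be a maximal subset of the unit sphere in $\R^r$ whose points are at mutual distances at least $\theta$. Then $|U|=O(s^{(r-1)/2})$. By maximality, for every unit vector $v$, there is a $u\in U$ with
$$\langle u,v\rangle\ge1-\frac{\theta^2}2=1-\frac1{8s}.$$
Hence, $\conv U$ contains the ball of radius $1-1/(8s)$ about the origin.

Translate $Y$ so that its last layer contains the origin. For $1\le i\le s$, set
$$R_i=\frac\Delta4+\frac{i\Delta}{8s}\le\frac{3\Delta}8.$$
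For every $u\in U$, place an isometric copy of $Y$ in the hyperplane $\langle x,u\rangle=R_i$, in such a way that the origin goes to $R_iu$. The union of these $|U|$ copies is the $i$-th \emph{shell} $S_i$. Let $X_i=S_1\cup\cdots\cup S_i$ and $X=X_s$. Since $|Y|\le(3w)^{r-1}$, we have $|X|=O(s\Delta^{r-1})$.

Every $x\in S_i$ satisfies
\begin{equation}\label{eqnorm}
R_i\le\|x\|\le R_i+\frac{w^2}{2R_i}\le R_i+\frac{\Delta}{512s}.
\end{equation}
So the diameter of $X$ is less than $\Delta$, and points of different shells are at distance at least $\Delta/(16s)\ge1$. Points of different copies of $Y$ in the same shell are at distance at least $\theta\Delta/4-2w=2w\ge1$. Thus, $X$ is a $\Delta$-set.

It remains to count the layers. For $i\ge2$, the convex hull of $R_iU$ contains the ball about the origin of radius
$$R_i\Big(1-\frac1{8s}\Big)\ge R_{i-1}+\frac\Delta{8s}-\frac{3\Delta}{64s}>R_{i-1}+\frac{\Delta}{512s}.$$
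By \eqref{eqnorm}, it contains $X_{i-1}$ in its interior. Write $\ell=L(Y)$. Applying Proposition~\ref{prop1} to each copy of $Y$ in $S_i$, we get $R_iU\subset X_i^{(t)}$ for all $t\le\ell-1$. Therefore, no point of $X_{i-1}$ is deleted in the first $\ell$ steps of the peeling of $X_i$, that is, $X_{i-1}\subset X_i^{(\ell)}$. Using Proposition~\ref{prop1} again, we obtain $L(X_i)\ge\ell+L(X_{i-1})$. As $L(X_1)\ge\ell$, it follows that $L(X)\ge s\ell$.
\end{proof}

\section{Proof of Theorem~\ref{thm1} -- Upper bound}\label{sec3}

We prove a stronger statement, in which the points may come in any order. Let $B$ be the closed unit ball about the origin in $\R^d$. Given a sequence $x_1,\ldots,x_m$ of distinct points and a vector $y$, we call $x_k$ a \emph{record} for $y$ if $\langle y,x_k\rangle\ge\langle y,x_l\rangle$ for all $l<k$.

\begin{thm}\label{thm2}
Let $r$, $\Delta$, and $n$ be as in Theorem~\ref{thm1}. Let $x_1,\ldots,x_m$, where $m\le n$, be the points of a $\Delta$-set in $\R^d$, listed in an arbitrary order. If $y$ is chosen uniformly at random from $B$, then the expected number of records for $y$ is
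$$O\Big(\Delta^2\Big(\frac{n}{\Delta^{r+1}}\Big)^{1/2^{r-1}}\Big).$$
\end{thm}

To see that this implies the upper bound in Theorem~\ref{thm1}, list the points of $X$ layer by layer, from the innermost layer to the outermost one. Then each $X^{(t)}$ is an initial segment of the list. For almost every $y$, the function $\langle y,\cdot\rangle$ has a unique maximizer in each nonempty $X^{(t)}$. This point is a record, and it is a vertex of $\conv X^{(t)}$. So every layer contains a record, and the number of records is almost surely at least $L(X)$.
\medskip

We turn to the proof of Theorem~\ref{thm2}. Scale the points by $\delta=1/\Delta$, so that all their distances lie between $\delta$ and $1$. For each $k$, put $K_k=\conv\{x_1,\ldots,x_k\}$ and
$$N_k=\{y\in B:\ \langle y,x_k-x_l\rangle\ge0\ \text{ for all } l<k\}.$$
This is a compact convex set, and the expected number of records equals $\sum_k\Vol N_k/\Vol B$. Geometrically, $x_k+N_k$ is the part of the parallel body $K_k+B$ consisting of the points whose nearest point in $K_k$ is $x_k$.

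From now on, we only consider the indices $k$ with $\Vol N_k>0$. We describe the shape of $N_k$ by means of John's theorem.

\begin{prop}[John~\cite{Joh48}]\label{prop2}
Every compact convex set $N\subset\R^d$ with nonempty interior contains an ellipsoid $E$ such that $N$ lies in the ellipsoid obtained by enlarging $E$ from its center by a factor of $d$.
\end{prop}

Let $E_k$ be such an ellipsoid for $N_k$, and denote the lengths of its semi-axes by
$$0<b_1(k)\le b_2(k)\le\cdots\le b_d(k)\le1.$$
The expected number of records is at most
\begin{equation}\label{eqsum}
d^d\sum_k b_1(k)\,b_2(k)\cdots b_d(k).
\end{equation}

Here is the plan. If $N_k$ is thin in $r-1$ directions, then its contribution to \eqref{eqsum} is small, and it is enough to know that there are at most $n$ terms. Otherwise, we look at the first axis that is not short. The next lemma, which is the heart of the proof, says that the parallel body has little room for sets that are wide in the directions of this axis and of all longer ones.

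\begin{lem}\label{lem2}
For every $i\in\{1,\ldots,d\}$ and every $\beta\ge\delta$, we have
$$\sum_{k:\ b_i(k)\ge\beta}b_i(k)\,b_{i+1}(k)\cdots b_d(k)=O\Big(\frac1{\beta\delta^{i}}\Big).$$
\end{lem}

Assuming the lemma, we finish the proof as follows. Set
$$A=\Big(\frac{\Delta^{r+1}}n\Big)^{1/2^{r-1}}\ge1,\qquad\qquad\beta_i=\delta A^{2^{i-1}}\quad(1\le i\le r-1).$$
Our aim is to show that \eqref{eqsum} is $O(\Delta^2/A)$. Note that $\beta_i\ge\delta$, and that
\begin{equation}\label{eqprod}
\beta_1\beta_2\cdots\beta_{i-1}=\delta^{i-1}A^{2^{i-1}-1}\qquad(1\le i\le r).
\end{equation}
Each index $k$ falls under one of the following two cases.
\smallskip

\textbf{Case A:} $b_i(k)<\beta_i$ for every $i\le r-1$.
\smallskip

\textbf{Case B:} $b_i(k)\ge\beta_i$ for some $i\le r-1$.
\smallskip

In \textbf{Case A}, the remaining semi-axes have length at most $1$, so $b_1(k)\cdots b_d(k)\le\beta_1\cdots\beta_{r-1}$. By \eqref{eqprod}, the sum of these products over all indices in Case A is at most
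$$n\,\delta^{r-1}A^{2^{r-1}-1}=\frac{n}{\Delta^{r-1}}\cdot\frac{\Delta^{r+1}}{nA}=\frac{\Delta^2}A.$$

In \textbf{Case B}, fix $i\le r-1$, and consider those $k$ for which $i$ is the \emph{smallest} number with $b_i(k)\ge\beta_i$. For each of them, \eqref{eqprod} gives
$$b_1(k)\cdots b_{i-1}(k)\le\delta^{i-1}A^{2^{i-1}-1}=\frac{\delta^{i-2}\beta_i}A.$$
By Lemma~\ref{lem2} with $\beta=\beta_i$, the sum of $b_1(k)\cdots b_d(k)$ over these indices is at most
$$\frac{\delta^{i-2}\beta_i}A\cdot O\Big(\frac1{\beta_i\delta^i}\Big)=O\Big(\frac{\Delta^2}A\Big).$$
There are fewer than $d$ choices for $i$. Adding up the contributions, we obtain Theorem~\ref{thm2}.

\begin{proof}[Proof of Lemma~\ref{lem2}]
Let $I=\{k: b_i(k)\ge\beta\}$. We may assume that $\beta\le1$, since otherwise $I$ is empty. Put $\epsilon=\beta\delta$, so that $\delta\le\sqrt\epsilon\le1$.

For $k\in I$, let $E_k'$ be obtained by shrinking $E_k$ towards its center by a factor of $2$. We charge to $x_k$ the set
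$$Z_k=x_k+E_k'+\sqrt\epsilon\,B\ \subset\ x_k+2B.$$
All of these sets lie in the parallel body $K_m+2B$, whose volume is $O(1)$. The set $Z_k$ contains a box whose sides are parallel to the axes of $E_k$. The first $i-1$ sides have length $2\sqrt{\epsilon/d}$, and the others have lengths $b_h(k)/\sqrt d$, for $i\le h\le d$. Therefore,
\begin{equation}\label{eqpiece}
\Vol Z_k=\Omega\big(\epsilon^{(i-1)/2}\,b_i(k)\cdots b_d(k)\big).
\end{equation}

Next, we bound the number of sets $Z_k$ that contain a given point $z$. If $z\in Z_k$, then $\|z-x_k\|^2\in[0,4]$. Cut $[0,4]$ into at most $5/\epsilon$ intervals of length at most $\epsilon$, and divide the indices $k\in I$ with $z\in Z_k$ into groups, according to the interval containing $\|z-x_k\|^2$. (In other words, we sort the points $x_k$ by the radius at which their parallel bodies reach $z$.) We show that the points of each group lie in a small box.

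Fix a nonempty group, and let $k$ be its \emph{largest} index. Write
$$z-x_k=y+q,\qquad\text{where } y\in E_k' \text{ and } \|q\|\le\sqrt\epsilon.$$
Let $l$ be another index in the group, and put $v=x_k-x_l$. Since $l<k$ and $E_k\subset N_k$, we have
\begin{equation}\label{eqcone}
\langle y',v\rangle\ge0\qquad\text{for every } y'\in E_k.
\end{equation}
On the other hand, $k$ and $l$ belong to the same group, so
\begin{align*}
\epsilon\ \ge\ \|z-x_l\|^2-\|z-x_k\|^2&=2\langle y,v\rangle+2\langle q,v\rangle+\|v\|^2\\
&\ge2\langle y,v\rangle-2\sqrt\epsilon\,\|v\|+\|v\|^2.
\end{align*}
Equivalently,
$$2\langle y,v\rangle+\big(\|v\|-\sqrt\epsilon\big)^2\le2\epsilon.$$
Both terms on the left are nonnegative, the first one by \eqref{eqcone}. Hence,
\begin{equation}\label{eqv}
\|v\|\le3\sqrt\epsilon\qquad\text{and}\qquad\langle y,v\rangle\le\epsilon.
\end{equation}

Let $e_1,\ldots,e_d$ be an orthonormal basis in which $e_h$ is the direction of the semi-axis of $E_k$ of length $b_h(k)$. As $y\in E_k'$, both points $y\pm\frac12b_h(k)e_h$ belong to $E_k$. Substituting them into \eqref{eqcone} and using \eqref{eqv}, we find that
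$$\tfrac12\,b_h(k)\,|\langle e_h,v\rangle|\le\langle y,v\rangle\le\epsilon.$$
For $h\ge i$, we have $b_h(k)\ge\beta$, and thus $|\langle e_h,v\rangle|\le2\epsilon/\beta=2\delta$. For $h<i$, we simply use $|\langle e_h,v\rangle|\le3\sqrt\epsilon$.

We have shown that all points of the group lie in a box centered at $x_k$, with $i-1$ sides of length $6\sqrt\epsilon$ and $d-i+1$ sides of length $4\delta$. The open balls of radius $\delta/2$ around these points are pairwise disjoint. Since $\delta\le\sqrt\epsilon$, they fit into a box of volume $(7\sqrt\epsilon)^{i-1}(5\delta)^{d-i+1}$. So the group has $O((\sqrt\epsilon/\delta)^{i-1})$ members.

Consequently, every point of $K_m+2B$ lies in $O(\epsilon^{-1}(\sqrt\epsilon/\delta)^{i-1})$ of the sets $Z_k$. Integrating over $K_m+2B$, we obtain
$$\sum_{k\in I}\Vol Z_k=O\Big(\frac{\epsilon^{(i-1)/2}}{\epsilon\,\delta^{i-1}}\Big).$$
Comparing this with \eqref{eqpiece} and recalling that $\epsilon=\beta\delta$, we arrive at the statement of the lemma.
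\end{proof}

Theorems~\ref{thm2} and~\ref{thm1} are now proved. \qed

\section{Concluding remarks}\label{sec4}

\textbf{1.} The construction in Section~\ref{sec2} has many collinear points, but this is not essential for Corollary~\ref{cor1}. Take the set $X$ of Lemma~\ref{lem1} with $r=d\ge2$, and let $T=sL(Y)$. For $t<T$, the set $X^{(t)}$ contains $R_1U$, so the origin is an interior point of $P_t=\conv X^{(t)}$. For a small $\eta>0$, consider the polytopes $(1-t\eta)P_t$, $0\le t<T$. Each of them contains the next one in its interior, and this remains true if their vertices are slightly perturbed. Thus, after rescaling, we obtain a $\Delta$-set \emph{in general position} with $T$ layers. It follows that the order of magnitude in Corollary~\ref{cor1} does not change if we require general position, or if at each step we delete all points on the boundary of the convex hull.
\smallskip

\textbf{2.} A record of a sequence is also a record of every subsequence that contains it. Hence, Theorem~\ref{thm2} yields a bound that tolerates some clustering. Suppose that $X\subset\R^d$ has diameter at most $\Delta$, and that every ball of radius $1$ contains at most $k$ of its points. By greedy coloring, $X$ is the union of at most $k$ sets, each of which is a $\Delta$-set. Therefore,
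$$L(X)=O\big(k\Delta^{2-1/2^{d-1}}\big).$$

Records are also the Pareto optimal solutions of a problem with two objectives, one of which is an arbitrary ranking, while the other is a random linear function. Quantities of this kind were studied by Beier and V\"ocking~\cite{BeV04} in the analysis of knapsack algorithms. By the lower bound in Theorem~\ref{thm1}, the estimate in Theorem~\ref{thm2} is tight in the whole range.
\smallskip

\textbf{3.} We made no attempt to optimize the constants. For large $d$, there is a simple bound that does not depend on the dimension; compare the argument for grids in~\cite{DiV23}. Let $X$ be a $\Delta$-set containing the origin, and write $x\in X^{(t+1)}$ as a convex combination $\sum_j\lambda_jv_j$ of vertices of $\conv X^{(t)}$. Then
$$\|x\|^2=\sum_j\lambda_j\|v_j\|^2-\sum_j\lambda_j\|v_j-x\|^2\le\max_j\|v_j\|^2-1,$$
so $L(X)\le\Delta^2+1$. By Corollary~\ref{cor1}, the exponent $2$ cannot be lowered in a bound that is valid for all $d$. For fixed $d\ge2$, we do not know whether the maximum layer number of a $\Delta$-set, divided by $\Delta^{2-1/2^{d-1}}$, tends to a limit as $\Delta\to\infty$.

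\begin{thebibliography}{99}

\bibitem{ANW21} G. Ambrus, P. Nielsen, and C. Wilson, New estimates for convex layer numbers, \emph{Discrete Math.} 344 (2021), 112424.

\bibitem{BaL88} I. B\'ar\'any and D. G. Larman, Convex bodies, economic cap coverings, random polytopes, \emph{Mathematika} 35 (1988), 274--291.

\bibitem{Bar76} V. Barnett, The ordering of multivariate data, \emph{J. Roy. Statist. Soc. Ser. A} 139 (1976), 318--355.

\bibitem{BeV04} R. Beier and B. V\"ocking, Random knapsack in expected polynomial time, \emph{J. Comput. System Sci.} 69 (2004), 306--329.

\bibitem{CaS20} J. Calder and C. K. Smart, The limit shape of convex hull peeling, \emph{Duke Math. J.} 169 (2020), 2079--2124.

\bibitem{Cha85} B. Chazelle, On the convex layers of a planar set, \emph{IEEE Trans. Inform. Theory} 31 (1985), 509--517.

\bibitem{CJK20} I. Choi, W. Joo, and M. Kim, The layer number of $\alpha$-evenly distributed point sets, \emph{Discrete Math.} 343 (2020), 112029.

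\bibitem{Dal04} K. Dalal, Counting the onion, \emph{Random Structures Algorithms} 24 (2004), 155--165.

\bibitem{DiV23} T. Dillon and N. Varadarajan, Explicit bounds for the layer number of the grid, arXiv:2302.04244 (2023).

\bibitem{Eri05} J. Erickson, Dense point sets have sparse Delaunay triangulations, \emph{Discrete Comput. Geom.} 33 (2005), 83--115.

\bibitem{HaL13} S. Har-Peled and B. Lidick\'y, Peeling the grid, \emph{SIAM J. Discrete Math.} 27 (2013), 650--655.

\bibitem{Joh48} F. John, Extremum problems with inequalities as subsidiary conditions, in: \emph{Studies and Essays Presented to R. Courant on his 60th Birthday}, Interscience, New York, 1948, 187--204.

\bibitem{KuP25} A. Kupavskii and J. Pach, Non-dissective coverings by planks, in: \emph{42nd International Symposium on Computational Geometry (SoCG 2026)}; arXiv:2511.20047.

\bibitem{Val92} P. Valtr, Convex independent sets and 7-holes in restricted planar point sets, \emph{Discrete Comput. Geom.} 7 (1992), 135--152.

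\bibitem{Yan26} S. Yan, Sharp bounds for the layer number of integer grids, arXiv:2607.24383 (2026).

\end{thebibliography}

\end{document}
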